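\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\parl}{par}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Necessary and sufficient conditions of solution uniqueness beyond polyhedral regularizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Yin and Cheng showed that a solution of an $\ell_1$ model is unique exactly when a restricted injectivity property holds and a strict dual certificate exists. This condition is known not to be necessary for non-polyhedral regularizers. This paper proves that its failure is exceptional. For every semialgebraic closed convex regularizer and every fixed matrix $A$, the condition is equivalent to uniqueness outside a set that is nowhere dense at each level of sparsity, where sparsity is measured by the dimension of a face of the epigraph. The set is empty for polyhedral regularizers, so the $\ell_1$ theorem is a special case. Outside the set, exact recovery implies recovery with error linear in the noise. At the exceptional points, uniqueness is equivalent to the existence of a finite chain of certificates when the regularizer is finite-valued. For the nuclear norm, the paper finds the exact worst-case chain length and error-bound exponent in terms of the matrix size, the rank and the number of measurements.
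\end{abstract}

\begin{IEEEkeywords}
solution uniqueness, dual certificate, sharp minimum, nuclear norm, facial reduction
\end{IEEEkeywords}

\section{Introduction}
Let $g:\RR^n\to\RR\cup\{+\infty\}$ be a proper closed convex function and let $A$ be any $m\times n$ matrix. We ask when a solution $x^*\in\dom g$ of one of the problems
\begin{subequations}\label{eq:all}
\begin{align}
&\min g(x)\quad\text{s.t.}~Ax=b,\label{eq:a}\\
&\min f(Ax-b)+\lambda g(x),\label{eq:b}\\
&\min g(x)\quad\text{s.t.}~f(Ax-b)\le\sigma,\label{eq:c}\\
&\min f(Ax-b)\quad\text{s.t.}~g(x)\le\tau\label{eq:d}
\end{align}
\end{subequations}
is its only solution. Here $\lambda>0$ and $\sigma,\tau\in\RR$. Convex constraints on $x$ can be included in $g$.

For $g=\|\cdot\|_1$, Zhang, Yin and Cheng \cite{ZYC} answered this question with one condition common to all four problems. Their condition makes sense for every $g$. It is always sufficient, and it is the usual tool for proving recovery of low-rank matrices and group-sparse vectors. For those models it is not necessary, and a unique solution need not be stable under noise \cite{FNT,NPV}. It is therefore natural to ask how many recoverable signals the condition misses. We show that it misses almost none, for any $A$. No randomness or genericity is required of $A$, so structured measurements such as a fixed pattern of matrix entries are covered.

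We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_*$ for the nuclear norm. For a convex set $F$, $\ri F$ is its relative interior and $\parl F=\spn(F-F)$. For $x\in\dom g$, define the subspace
\[
V(x):=\{h: g\text{ is finite and affine on }[x-\epsilon h,x+\epsilon h]\text{ for some }\epsilon>0\},
\]
and define the \emph{$k$-skeleton} of $g$ by
\[
\Sigma_k:=\{x\in\dom g:\dim V(x)\le k\}.
\]
For the $\ell_1$ norm, $\Sigma_k$ is the set of $k$-sparse vectors. For the group Lasso norm, it is the set of vectors with at most $k$ nonzero groups. For the nuclear norm, $\Sigma_{r(r+1)/2}$ is the set of matrices of rank at most $r$.

Two assumptions are used.

\begin{assumption}\label{as:tame}
The function $g$ is tame, that is, definable in an o-minimal structure on the real field.
\end{assumption}

\begin{assumption}\label{as:f}
The function $f:\RR^m\to\RR$ is strictly convex. In \eqref{eq:c}, at most one feasible point minimizes $g$ over $\RR^n$. In \eqref{eq:d}, every minimizer of $f(Ax-b)$ over $\dom g$ obeys $g(x)\ge\tau$.
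\end{assumption}

Semialgebraic functions are tame \cite{DM}, and the reader may read ``semialgebraic'' for ``tame'' throughout. This class contains polyhedral functions, group norms, isotropic total variation, matrix and tensor nuclear norms, and semidefinite constraints. The requirement on \eqref{eq:c} is automatic for norms. For the $\ell_1$ norm, Assumption~\ref{as:f} is the assumption on $f$ and $\tau$ made in \cite{ZYC}.

\begin{condition}\label{c:one}
The set $\partial g(x^*)$ is nonempty and, with $T:=(\parl\partial g(x^*))^\perp$,
\begin{enumerate}
\item $A$ is injective on $T$, and
\item some $y\in\RR^m$ satisfies $A^Ty\in\ri\partial g(x^*)$.
\end{enumerate}
\end{condition}

If $g=\|\cdot\|_1$ and $I$ is the support of $x^*$, this says that $A_I$ has full column rank, $A_I^Ty=\mathrm{sign}(x_I^*)$ and $\|A_{I^c}^Ty\|_\infty<1$, which is the condition of \cite{ZYC}.

Call $x^*\in\dom g$ \emph{identifiable} if it is the unique solution of \eqref{eq:a} with $b=Ax^*$. Let $\cE$ be the set of identifiable points at which Condition~\ref{c:one} fails. It depends only on $g$ and $A$. The main result is that this set is negligible in every skeleton.

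\begin{theorem}[Solution uniqueness]\label{th:main}
Let Assumptions \ref{as:tame} and \ref{as:f} hold.
\begin{enumerate}
\item For every $k$, the set $\cE\cap\Sigma_k$ is nowhere dense in $\Sigma_k$. It has measure zero in every $C^1$ submanifold of $\RR^n$ that is a relatively open subset of $\Sigma_k$.
\item If $g$ is polyhedral, then $\cE=\emptyset$. Conversely, if $g$ is a norm and $\cE=\emptyset$ for every $A$, then $g$ is polyhedral.
\item A solution $x^*\notin\cE$ of any of \eqref{eq:a}--\eqref{eq:d} is unique if and only if Condition~\ref{c:one} holds, and if and only if there are $c,C>0$ with
\begin{equation}\label{eq:sharp}
g(x)-g(x^*)\ \ge\ c\,|x-x^*|-C\,|A(x-x^*)|\qquad\text{for all }x.
\end{equation}
\end{enumerate}
\end{theorem}

Inequality \eqref{eq:sharp} gives stability. If $|Ax^*-b|\le\delta$ and $\hat x$ minimizes $g$ subject to $|Ax-b|\le\delta$, then $|\hat x-x^*|\le 2C\delta/c$.

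To decide uniqueness at the points of $\cE$ as well, one needs several certificates.

\begin{condition}\label{c:chain}
There are $y_1,\dots,y_d\in\RR^m$, $d\ge1$, such that the sets
\[
F_1:=\{x:A^Ty_1\in\partial g(x)\},\qquad F_j:=\argmax_{x\in F_{j-1}}\ip{A^Ty_j}{x}\quad(2\le j\le d)
\]
all contain $x^*$, and $A$ is injective on $\parl F_d$.
\end{condition}

\begin{theorem}[Uniqueness at every point]\label{th:chain}
Let $g$ be finite-valued, not necessarily tame, and let Assumption~\ref{as:f} hold. A solution $x^*$ of any of \eqref{eq:a}--\eqref{eq:d} is unique if and only if Condition~\ref{c:chain} holds. One can then take $d\le1+\rank A-\dim V(x^*)$.
\end{theorem}

For the nuclear norm we determine exactly how degenerate a unique solution can be. Matrices are identified with vectors when $A$ acts on them.

\begin{theorem}[Worst case for the nuclear norm]\label{th:nuc}
Let $g=\|\cdot\|_*$ on $\RR^{n_1\times n_2}$. Suppose that $1\le r\le n_1\le n_2$ and $\kappa:=r(r+1)/2\le m<n_1n_2$, and set
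\[
D:=\min\{\,n_1-r+1,\ \ m-\kappa+1,\ \ n_1n_2-m\,\}.
\]
\begin{enumerate}
\item If $\rank A=m$ and $X^*$ is identifiable of rank $r$, then Condition~\ref{c:chain} holds with $d\le D$. Moreover, on each bounded set there is a constant $C$ with
\begin{equation}\label{eq:holder}
|X-X^*|\le C\,\delta(X)^{1/2^D},\qquad \delta(X):=(\|X\|_*-\|X^*\|_*)_++|A(X-X^*)|.
\end{equation}
\item For all such $n_1,n_2,r,m$, there are $A$ and $X^*$ as in part 1 for which no chain with $d<D$ exists and \eqref{eq:holder} fails near $X^*$ for every larger exponent.
\end{enumerate}
\end{theorem}

The other values of $\rank A$ are trivial: below $\kappa$ no matrix of rank $r$ is identifiable, and at $n_1n_2$ every matrix is. All proofs are in Section~\ref{sc:proofs}.

\subsection{Related works}
For the $\ell_1$ norm, sufficiency of Condition~\ref{c:one} goes back to Fuchs \cite{Fu}, and necessity is proved in \cite{GHS,ZYC}. The equivalence was extended to $\ell_1$ analysis models \cite{ZYY}, polyhedral gauges \cite{Gi}, and piecewise affine functions with polyhedral constraints \cite{MS}. All of these regularizers are polyhedral. Part 2 of Theorem~\ref{th:main} shows that no other tame norm admits the equivalence at all points.

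For general regularizers, uniqueness has been characterized by primal conditions, which require $\ker A$ to meet a possibly non-closed cone only at the origin \cite{HKS,FNP,NPVV}; see \cite{HP} for the nuclear norm. Stability at a linear rate has a different characterization and is strictly stronger than uniqueness \cite{NPV,NPVV}. Fadili, Nghia and Tran \cite{FNT} relate Condition~\ref{c:one} to sharp minima. They also give unique nuclear norm minimizers with neither linear nor quadratic growth, and ask how these notions are related. Theorem~\ref{th:nuc} gives the exact order of growth that uniqueness guarantees. The following consequence of Theorem~\ref{th:main} shows that the notions agree almost everywhere.

\begin{corollary}\label{co}
Fix any $A$.
\begin{enumerate}
\item Let $g=\|\cdot\|_*$ and fix $r$. For almost every $X^*$ of rank $r$, with compact singular value decomposition $U\Lambda W^T$, the matrix $X^*$ is identifiable if and only if $A$ is injective on $T=\{UB_1^T+B_2W^T\}$ and some $Y=A^Ty$ obeys $P_TY=UW^T$ and $\|P_{T^\perp}Y\|<1$. Here $B_1,B_2$ are arbitrary and $P_T$ is the orthogonal projector onto $T$.
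\item Let $g(x)=\sum_J|x_J|$, where the groups $J$ partition the coordinates, and fix a family $I$ of groups. Almost every $x^*$ whose nonzero groups are those in $I$ is identifiable if and only if $A_I$ has full column rank and some $y$ obeys $A_J^Ty=x_J^*/|x_J^*|$ for $J\in I$ and $|A_J^Ty|<1$ for $J\notin I$.
\end{enumerate}
\end{corollary}

Thus the sufficient conditions of Cand\`es and Recht \cite{CR} for matrix completion and of Tropp \cite{Tr} for complex $\ell_1$ minimization are almost always necessary.

The closest earlier result comes from rigidity theory. Gortler and Thurston \cite[Theorem 2]{GT} consider a closed, line-free, semialgebraic convex set and a linear projection. They prove that if a locally generic point of the $k$-skeleton is alone in its fiber, then its image lies in an exposed face of dimension at most $k$. For the semidefinite cone this is strict complementarity, and their route would also give the strict certificates in Corollary~\ref{co}. We take from them the idea of genericity within a skeleton and the device of lifting nearby exposed points to extreme points of their fibers. For a general $g$, however, exposedness implies neither Condition~\ref{c:one} nor \eqref{eq:sharp}, as both examples below show. The new step is Lemma~\ref{le:key}, which plays the curvature of the skeleton against a supporting ball to obtain a linear bound.

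Theorem~\ref{th:chain} is an application of the facial reduction of Borwein and Wolkowicz \cite{BW}, used in a similar way for universal rigidity in \cite{CG}. The proof of Theorem~\ref{th:nuc} adapts Sturm's error-bound argument and his worst-case example for linear matrix inequalities \cite{St}. Its contribution is the exact value of $D$.

Two examples show why Theorem~\ref{th:main} is stated as it is.

\begin{example}
The skeleton cannot be replaced by a manifold along which $g$ is nonsmooth. Let $g(u,v)=u^2+v^2+\max\{v,0\}$ and $A(u,v)=u$. Every point $(u,0)$ is identifiable, but $g(u,-t)-g(u,0)=t^2$ for $t>0$. Hence the whole line $v=0$ lies in $\cE$. Here $\Sigma_0=\RR^2$.
\end{example}

\begin{example}
Tameness cannot be dropped. The Weierstrass function $w(t)=\sum_{j\ge0}2^{-j}\cos(13^jt)$ has unbounded difference quotients at every point \cite{Ha}. Put $\gamma(t)=(\cos t,\sin t,w(t))$, so that $\gamma(t+\pi)=-\gamma(t)$. Let $g$ be the norm whose unit ball is the convex hull of $\gamma$, and let $A$ keep the first two coordinates. The image of the ball is the unit disk, and $\gamma(t)$ is the only point of the ball over the exposed point $(\cos t,\sin t)$. So $\gamma(t)$ is identifiable. Inequality \eqref{eq:sharp} would give $c|w(t')-w(t)|\le C|t'-t|$ for all $t'$, which is false. The skeleton $\Sigma_1$ consists of the multiples of the points $\gamma(t)$, so $\cE\supset\Sigma_1\setminus\{0\}$.
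\end{example}

\section{Proofs of Theorems \ref{th:main}--\ref{th:nuc}}\label{sc:proofs}
We first study identifiable points, which amounts to problem \eqref{eq:a}, and then reduce \eqref{eq:b}--\eqref{eq:d} to that case. Theorems \ref{th:chain} and \ref{th:nuc} and the corollary follow in that order. The first lemma is essentially the characterization of sharp minima in \cite{FNT}. We prove it here because $g$ may take the value $+\infty$.

\begin{lemma}\label{le:sharp}
Condition~\ref{c:one} holds at $x^*\in\dom g$ if and only if \eqref{eq:sharp} holds for some $c,C>0$. In that case $x^*$ is identifiable.
\end{lemma}
\begin{IEEEproof}
Let $G=\partial g(x^*)$ and let $\Pi$ be the orthogonal projector onto $\ker A$. Since $\ri(\Pi G)=\Pi(\ri G)$ \cite[Theorem 6.6]{Ro}, part 2 of Condition~\ref{c:one} says that $0\in\ri(\Pi G)$. The orthogonal complement of $\parl(\Pi G)$ in $\ker A$ is $T\cap\ker A$. So Condition~\ref{c:one} says exactly that $\Pi G$ is a neighborhood of $0$ in $\ker A$.

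If this holds, choose finitely many $v_i\in G$ such that $\conv\{\Pi v_i\}$ contains the ball of some radius $c>0$ about $0$ in $\ker A$. For $h=x-x^*$,
\[
g(x)-g(x^*)\ge\max_i\ip{v_i}{h}\ge c|\Pi h|-\big(\max_i|v_i|\big)|h-\Pi h|.
\]
As $|h-\Pi h|$ is at most a constant times $|Ah|$, this gives \eqref{eq:sharp}.

Conversely, assume \eqref{eq:sharp} and let $u\in\ker A$ with $|u|\le c$. Then $x^*$ minimizes $g(x)+C|A(x-x^*)|-\ip{u}{x}$. The sum rule \cite[Theorem 23.8]{Ro} gives $u\in G+\operatorname{range}A^T$, so $u\in\Pi G$. The last claim is immediate from \eqref{eq:sharp}.
\end{IEEEproof}

Call $q^*$ a \emph{farthest point} of a compact convex set $B$ if it maximizes $|q-p|$ over $q\in B$ for some $p$. Expanding the square shows that
\begin{equation}\label{eq:far}
|q-q^*|^2\le2\ip{p-q^*}{q-q^*}\qquad\text{for all }q\in B.
\end{equation}
In particular, $q^*$ is extreme. The next lemma is the classical argument behind Straszewicz's theorem \cite[Theorem 18.6]{Ro}.

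\begin{lemma}\label{le:far}
Every extreme point of $B$ is a limit of farthest points.
\end{lemma}
\begin{IEEEproof}
Let $B_0$ be the closure of the set of farthest points. If some $q_0\in B$ lies outside $\conv B_0$, there is a unit vector $u$ with $\ip{u}{q_0}>\max_{q\in B_0}\ip{u}{q}$. Since $|q+tu|^2=|q|^2+2t\ip{u}{q}+t^2$, the point $q_0$ is farther from $-tu$ than every point of $B_0$ when $t$ is large. This is impossible. So $B=\conv B_0$, and $B_0$ contains the extreme points.
\end{IEEEproof}

Let $K$ be the epigraph of $g$. Write its points as $z=(x,t)$ and put $\pi z=(Ax,t)$. For $z=(x,g(x))$, the set
\[
\widehat V(x):=\{w: z\pm\epsilon w\in K\text{ for some }\epsilon>0\}
\]
is a subspace. By convexity of $g$, the map $(h,s)\mapsto h$ is a bijection from $\widehat V(x)$ onto $V(x)$. If $x$ is identifiable, then
\begin{equation}\label{eq:ident}
K\cap\pi^{-1}(\pi z)=\{z\}\qquad\text{and}\qquad V(x)\cap\ker A=\{0\}.
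\end{equation}
The second statement holds because, for $h\in V(x)$ and small $\epsilon$, one of $g(x\pm\epsilon h)$ is at most $g(x)$.

\begin{lemma}\label{le:key}
Let $O$ be a nonempty, relatively open subset of $\Sigma_k$ that is an embedded $C^2$ submanifold of $\RR^n$. Suppose that every $x\in O$ is identifiable and has $\dim V(x)=k$. Then \eqref{eq:sharp} holds at some $x^*\in O$.
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: $A$ is an immersion on part of $O$.} Two distinct identifiable points have distinct images under $A$, so $A$ is injective on $O$. Replace $O$ by the open subset on which the rank of $A$ on the tangent space is largest. By the constant rank theorem and injectivity, $A$ is now injective on every tangent space of $O$.

\emph{Step 2: a compact slice.} Fix $x_0\in O$ and $z_0=(x_0,g(x_0))$. Choose $\rho>0$ such that all points of $\Sigma_k$ within distance $\rho$ of $x_0$ lie in $O$. By \eqref{eq:ident}, there is a linear map $P:\RR^m\to\RR^k$ such that $PA$ is injective on $V(x_0)$. Define the compact convex set
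\[
Q:=\{z=(x,t)\in K:\ PA(x-x_0)=0,\ |z-z_0|\le\rho\}.
\]
Let $z=(x,t)$ be an extreme point of $Q$ with $|z-z_0|<\rho$. Then $t=g(x)$, since otherwise $t$ could be moved both ways. Also $PA$ is injective on $V(x)$, since otherwise $z$ could be moved both ways in $Q$ along a vector of $\widehat V(x)$. So $x\in\Sigma_k$. We conclude that, for every such $z$,
\begin{equation}\label{eq:ext}
t=g(x),\qquad x\in O,\qquad PA:V(x)\to\RR^k\text{ is bijective}.
\end{equation}

\emph{Step 3: the choice of $x^*$.} The point $z_0$ is extreme in $Q$ because $PA$ is injective on $V(x_0)$. It is alone in its fiber by \eqref{eq:ident}, so $\pi z_0$ is extreme in $\pi Q$. By Lemma~\ref{le:far}, there are farthest points $q_i$ of $\pi Q$ tending to $\pi z_0$. Each set $Q\cap\pi^{-1}(q_i)$ is a nonempty compact face of $Q$, so it contains an extreme point $z_i$ of $Q$. By compactness and \eqref{eq:ident}, $z_i\to z_0$.

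Fix $z^*=z_i$ with $|z^*-z_0|<\rho$. By \eqref{eq:ext}, $z^*=(x^*,g(x^*))$ with $x^*\in O$. By \eqref{eq:far}, there are $u\in\RR^m$ and $\beta\in\RR$ with
\begin{equation}\label{eq:ball}
|Ah|^2+s^2\le\ip{u}{Ah}+\beta s\qquad\text{whenever }z^*+(h,s)\in Q.
\end{equation}
Taking $h=0$ and a small $s>0$ shows that $\beta>0$.

\emph{Step 4: a linear bound on the slice.} By Step 1, there is an $n\times m$ matrix $R$ such that $J:=I-RA$ vanishes on the tangent space of $O$ at $x^*$. Since $O$ is $C^2$, there are $C_1,\eta>0$ such that
\[
|Jh|\le C_1|h|^2\qquad\text{whenever }x^*+h\in O\text{ and }|h|<\eta.
\]
Decrease $\eta$ so that $C_1\eta\le\frac12$ and $\eta\le\rho-|z^*-z_0|$. For these $h$, the identity $h=RAh+Jh$ gives $|h|\le2\|R\||Ah|$. We claim that, for some $C_2>0$,
\begin{equation}\label{eq:quad}
|Jh|\le C_2(|Ah|^2+s^2)\qquad\text{at every extreme point }z^*+(h,s)\text{ of }Q.
\end{equation}
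If $|(h,s)|<\eta$, then $x^*+h\in O$ by \eqref{eq:ext}, and the two preceding estimates apply. On the compact part of $Q$ where $|(h,s)|\ge\eta$, the quantity $|Ah|^2+s^2$ does not vanish, by \eqref{eq:ident} at $x^*$. It is therefore bounded away from zero there, while $|Jh|$ is bounded. This proves \eqref{eq:quad}.

By \eqref{eq:ball} and \eqref{eq:quad}, every extreme point of $Q$ satisfies
\[
|Jh|\le C_2\big(\ip{u}{Ah}+\beta s\big).
\]
The left side is convex in $(h,s)$ and the right side is linear. Since $Q$ is the convex hull of its extreme points, the inequality holds on all of $Q$. Using $h=RAh+Jh$ again, we obtain, with $c=1/(C_2\beta)$ and a constant $C_3$,
\begin{equation}\label{eq:slice}
s\ge c|h|-C_3|Ah|\qquad\text{whenever }z^*+(h,s)\in Q.
\end{equation}

\emph{Step 5: leaving the slice.} Let $x\in\dom g$, $h=x-x^*$ and $s=g(x)-g(x^*)$. By \eqref{eq:ext}, there is a unique $(h',s')\in\widehat V(x^*)$ with $PAh'=-PAh$. It depends linearly on $Ah$, so $|h'|+|s'|\le C_4|Ah|$. For small $\epsilon>0$, both $z^*+2\epsilon(h,s)$ and $z^*+2\epsilon(h',s')$ lie in $K$, and their midpoint lies in $Q$. Apply \eqref{eq:slice} to the midpoint and divide by $\epsilon$:
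\[
s+s'\ge c|h+h'|-C_3|A(h+h')|.
\]
The bound on $(h',s')$ turns this into \eqref{eq:sharp}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}, part 1]
We use two standard facts \cite{DM}. A set defined from tame sets by a first-order formula is tame. Given finitely many tame subsets of $\RR^n$, one can partition $\RR^n$ into finitely many embedded $C^2$ submanifolds, called cells, so that each given set is a union of cells.

Identifiability, the relation $\dim V(x)\le k$, and the existence of $c,C$ in \eqref{eq:sharp} are first-order properties. So $\Sigma_0,\dots,\Sigma_n$ are tame, and so is $\cE$ by Lemma~\ref{le:sharp}. Take cells for these sets.

Suppose that $\cE\cap\Sigma_k$ is not nowhere dense in $\Sigma_k$. Then the closure of one of its finitely many cells, say $\Gamma$, contains a nonempty relatively open subset of $\Sigma_k$. An embedded submanifold is open in its closure, so $\Gamma$ itself contains such a subset $O$. This $O$ is open in $\Gamma$ and hence is a $C^2$ submanifold. On $\Gamma$, $\dim V(x)$ has a constant value $j\le k$. Since $O\subset\Sigma_j\subset\Sigma_k$, the set $O$ is open in $\Sigma_j$. Lemmas \ref{le:key} and \ref{le:sharp} now give a point of $O$ satisfying Condition~\ref{c:one}, which contradicts $O\subset\cE$.

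Finally, let $M$ be a $C^1$ submanifold that is open in $\Sigma_k$. Each cell of $\cE\cap\Sigma_k$ meets $M$ in a submanifold of $M$ with empty interior. Such a submanifold is empty or has lower dimension, so it has measure zero.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}, part 2]
Let $g$ be polyhedral and suppose that $x^*\in\cE$. Put $V=V(x^*)$ and $k=\dim V$. For small $h$ we have $g(x^*+h)=g(x^*)+\varphi(h)$, where $\varphi$ is sublinear and is linear on $V$. Hence $\varphi(h+v)=\varphi(h)+\varphi(v)$ for $v\in V$.

If $h\notin V$ is small and $\varphi(h)<\infty$, then $V(x^*+h)\supset V+\RR h$. So, near $x^*$, the skeleton $\Sigma_k$ is contained in $x^*+V$. For small $v\in V$ and small $h$, we have $g(x^*+v+h)-g(x^*+v)=\varphi(h)$. By convexity, identifiability and the subdifferential depend only on these local increments, so $x^*+v\in\cE$. Thus $\cE$ contains a neighborhood of $x^*$ in $\Sigma_k$, contrary to part 1.

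Now let $g$ be a tame norm that is not polyhedral. By a theorem of Klee \cite{Kl}, a convex body with $0$ in its interior is a polytope if all its sections by two-dimensional subspaces are polygons. So some such section $B$ of the unit ball has infinitely many extreme points. They form a tame set, which therefore contains an open $C^2$ arc of the boundary of $B$. Take $x^*$ on this arc, let $h$ be its tangent vector, and choose $A$ with $\ker A=\RR h$. The tangent line meets $B$ only at $x^*$, so $x^*$ is identifiable. But $g(x^*+th)=g(x^*)+O(t^2)$, so \eqref{eq:sharp} fails and $x^*\in\cE$.
\end{IEEEproof}

The passage to the other three problems follows \cite{ZYC}.

\begin{lemma}\label{le:red}
Under Assumption~\ref{as:f}, a solution $x^*$ of any of \eqref{eq:a}--\eqref{eq:d} is unique if and only if it is identifiable.
\end{lemma}
\begin{IEEEproof}
In each problem, every $x$ with $Ax=Ax^*$ and $g(x)\le g(x^*)$ is a solution. It therefore suffices to show that $Ax$ and $g(x)$ are constant on the solution set. For \eqref{eq:a} this is clear.

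In \eqref{eq:b} and \eqref{eq:d}, the midpoint of two solutions with different images under $A$ would be feasible and strictly better. So $Ax$ is constant, and in \eqref{eq:b} so is $g(x)$. If a solution $x$ of \eqref{eq:d} had $g(x)<\tau$, a short step from $x$ toward any point of $\dom g$ would be feasible. By convexity, $x$ would minimize $f(Ax-b)$ over $\dom g$, contrary to Assumption~\ref{as:f}. So $g=\tau$ on the solution set.

In \eqref{eq:c}, $g$ is constant on the solution set. If two solutions had different images under $A$, their midpoint would be a solution in the interior of the feasible set, hence a global minimizer of $g$. Both solutions would then minimize $g$ over $\RR^n$, contrary to Assumption~\ref{as:f}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}, part 3]
Combine Lemmas \ref{le:sharp} and \ref{le:red} with the definition of $\cE$.
\end{IEEEproof}

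\begin{IEEEproof}[Proof of Theorem \ref{th:chain}]
By Lemma~\ref{le:red}, we may replace uniqueness by identifiability. Note that $F_1$ is the set of minimizers of $g(x)-\ip{y_1}{Ax}$, and that all the $F_j$ are convex.

``$\Longleftarrow$''. If $Ax=Ax^*$ and $g(x)\le g(x^*)$, then $x\in F_1$, and inductively $x\in F_j$ for all $j$. So $x-x^*\in\ker A\cap\parl F_d=\{0\}$.

``$\Longrightarrow$''. Since $g$ is finite, the optimality condition for \eqref{eq:a} with $b=Ax^*$ supplies $y_1$. Suppose that $F_1,\dots,F_j$ have been constructed. By identifiability, $x^*$ is the only point of $F_j$ with image $Ax^*$. If $Ax^*\in\ri(AF_j)=A(\ri F_j)$, it follows that $x^*\in\ri F_j$, and then that $A$ is injective on $\parl F_j$.

So if $A$ is not injective on $\parl F_j$, then $Ax^*\notin\ri(AF_j)$. Some functional $\ip{y_{j+1}}{\cdot}$ is then nonconstant on $AF_j$ and is maximized there at $Ax^*$. This extends the chain with $F_{j+1}\ne F_j$, and any such extension has $\dim AF_{j+1}<\dim AF_j$.

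An affine function on a segment that has an extremum at the midpoint is constant. Hence $V(x^*)\subset\parl F_j$ for all $j$, and \eqref{eq:ident} gives $\dim V(x^*)\le\dim AF_j\le\rank A$. The construction therefore stops with $d\le1+\rank A-\dim V(x^*)$.
\end{IEEEproof}

We recall two facts about the nuclear norm \cite{Wa}, \cite[Proposition 10]{ZS}. In the notation of Corollary~\ref{co},
\begin{equation}\label{eq:subdiff}
\partial\|X^*\|_*=\{Y:\|Y\|\le1,\ \ip{Y}{X^*}=\|X^*\|_*\}=\{UW^T+Z:Z\in T^\perp,\ \|Z\|\le1\}.
\end{equation}
If $\|Y\|=1$ and the $p$ columns of $U_1$ and $W_1$ are its left and right singular vectors for the singular value $1$, then
\begin{equation}\label{eq:face}
\{X:\ip{Y}{X}=\|X\|_*\}=\{U_1SW_1^T:S\in\mathbb S^p_+\},
\end{equation}
where $\mathbb S^p_+$ is the cone of symmetric positive semidefinite matrices of order $p$. Taking $Y=UW^T$ gives $V(X^*)=\{USW^T:S=S^T\}$, which has dimension $r(r+1)/2$.

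\begin{IEEEproof}[Proof of Theorem \ref{th:nuc}, part 1]
Write $Y_j=A^Ty_j$. A linear functional that is bounded above on $\mathbb S^p_+$ has the form $-\ip{Z}{\cdot}$ with $Z\in\mathbb S_+^p$. Its maximizers are the matrices of $\mathbb S_+^p$ with range in $\ker Z$. By \eqref{eq:face}, each $F_j$ is therefore an isometric copy of some $\mathbb S_+^{p_j}$, with $r\le p_j\le n_1$.

\emph{Length of the chain.} Run the construction of Theorem~\ref{th:chain}, choosing each $y_j$ to make $p_j$ as small as possible. Stop as soon as $N_j:=\ker A\cap\spn F_j$ is zero. The $p_j$ decrease strictly, so $d\le n_1-r+1$. The proof of Theorem~\ref{th:chain} gives $d\le m-\kappa+1$. Put $N_0=\ker A$. To get $d\le n_1n_2-m$, we show that $N_j\ne N_{j-1}$ for $1\le j\le d$.

Suppose that $N_j=N_{j-1}$. This space is nonzero, so $j<d$. Let $Z$ be the orthogonal projection of $-Y_{j+1}$ onto $\spn F_j$. Then $Z\in F_j$, $Z\ne0$, $\ip{Z}{X^*}=0$, and $Z$ is orthogonal to $N_j=N_{j-1}$.
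\begin{itemize}
\item If $j=1$, then $Z\in\operatorname{range}A^T$. For small $\epsilon>0$, the matrix $Y_1-\epsilon Z$ is a subgradient at $X^*$ with fewer singular values equal to $1$ than $Y_1$.
\item If $j>1$, then $Z\in\operatorname{range}A^T+(\spn F_{j-1})^\perp$. So there is $u$ with $\ip{A^Tu}{\cdot}=\ip{Z}{\cdot}$ on $F_{j-1}$. This functional is nonnegative on $F_{j-1}$, zero at $X^*$, and positive at $Z\in F_j$. Hence $y_j-u$ is admissible at step $j$ and produces a proper subset of $F_j$.
\end{itemize}
Both cases contradict the minimality of $p_j$. So $d\le D$.

\emph{Error bound.} We first show that, on bounded sets,
\begin{align}
\operatorname{dist}(X,F_1)^2&\le C\big(\|X\|_*-\ip{Y_1}{X}\big),\label{eq:e1}\\
\operatorname{dist}(X,F_j)^2&\le C\ip{Y_j}{X^*-X}\qquad(X\in F_{j-1},\ j\ge2).\label{eq:e2}
\end{align}
These estimates are known \cite{ZS,St}. Both follow from the fact that a nonnegative quadratic form dominates a positive multiple of the squared distance to its zero set. For \eqref{eq:e1}, write $X=LR^T$, where $L,R$ have $n_1$ columns and $|L|^2=|R|^2=\|X\|_*$. The quadratic form $\frac12|L|^2+\frac12|R|^2-\ip{Y_1}{LR^T}$ is always at least $\|LR^T\|_*-\ip{Y_1}{LR^T}\ge0$, and at our pair it equals $\|X\|_*-\ip{Y_1}{X}$. Its nearest zero $(L',R')$ gives a point $L'R'^T\in F_1$ at the required distance from $X$. For \eqref{eq:e2}, write a semidefinite matrix as $LL^T$ and use the form $\ip{Z}{LL^T}$, where $-\ip{Z}{\cdot}$ represents $Y_j$ on $F_{j-1}$.

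Let $X_0=X$, let $X_j$ be the projection of $X_{j-1}$ onto $F_j$, and put $\delta=\delta(X)$. All these quantities stay bounded, and constants may change from line to line. The right side of \eqref{eq:e1} is at most $C\delta$. The right side of \eqref{eq:e2} at $X_{j-1}$ is at most $C(\delta+|X_{j-1}-X|)$. By induction, $|X_j-X|\le C\delta^{1/2^j}$. Since $A$ is injective on $\spn F_d$,
\[
|X_d-X^*|\le C|A(X_d-X^*)|\le C\delta^{1/2^d}.
\]
Thus \emph{any} chain of length $d$ gives the exponent $1/2^d$, and \eqref{eq:holder} follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:nuc}, part 2]
Let $p=r+D-1\le n_1$, let $E_{ij}$ be the matrix units, and let $X^*=\sum_{i\le r}E_{ii}$. Note that $n_2\ge2$. Let $N^+$ be the common kernel of the following $\kappa+D-1$ functionals:
\begin{itemize}
\item[(i)] $X_{11}+\dots+X_{pp}$;
\item[(ii)] $X_{ij}$ for $1\le j\le i\le r$ with $(i,j)\ne(1,1)$;
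\item[(iii)] $X_{ii}-X_{i+1,1}$ for $r<i<p$;
\item[(iv)] $X_{pp}-X_{12}+X_{21}$, included only if $p>r$.
\end{itemize}
Let $N^-$ be the $D$-dimensional space of the matrices
\[
H(a)=a_DE_{12}+\sum_{j=1}^{D-1}\Big(a_j(E_{1,r+j}+E_{r+j,1})+a_{j+1}(E_{r+j,r+j}-E_{11})\Big),\qquad a\in\RR^D.
\]
Each functional vanishes on $H(a)$, so $N^-\subset N^+$. By the definition of $D$, we have $\dim N^-\le n_1n_2-m\le\dim N^+$. Choose $A$ of rank $m$ with $N^-\subset\ker A\subset N^+$.

To see that $X^*$ is identifiable, let $X-X^*\in N^+$ and $\|X\|_*\le r$. By (i) and \eqref{eq:face}, $X$ is symmetric positive semidefinite in its leading $p\times p$ block and zero elsewhere. If $p>r$, then (iv) gives $X_{pp}=0$, so row and column $p$ vanish. By (iii), rows and columns $p-1,\dots,r+1$ vanish in turn. Now (i) and (ii) give $X=X^*$.

For small $t>0$, set $a_1=t$, $a_{j+1}=4Da_j^2$ and $X=X^*+H(a)$. Then $AX=AX^*$, $|X-X^*|\ge t$ and $a_D=O(t^{2^{D-1}})$. The matrix
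\[
S=X-\tfrac12E_{11}-a_DE_{12}
\]
is supported on a symmetric leading $p\times p$ block of trace $r-\frac12$. After deleting its first row and column, this block is diagonal with positive diagonal entries. The Schur complement of that diagonal part is
\[
\frac12-\sum_{j=2}^Da_j-\sum_{j=1}^{D-1}\frac{a_j^2}{a_{j+1}}\ \ge\ \frac14-\frac{D-1}{4D}\ >\ 0.
\]
So the block is positive definite, $\|S\|_*=r-\frac12$, and
\[
\|X\|_*\le r-\tfrac12+\big(\tfrac14+a_D^2\big)^{1/2}\le r+a_D^2.
\]
Therefore $\delta(X)=O(t^{2^D})$ while $|X-X^*|\ge t$. No exponent larger than $1/2^D$ is possible. By the last sentence of the preceding proof, no chain shorter than $D$ exists.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{co}]
A matrix of rank $r$ has $\dim V=r(r+1)/2$. So the manifold of such matrices is relatively open in $\Sigma_{r(r+1)/2}$. By \eqref{eq:subdiff}, the stated condition is Condition~\ref{c:one}.

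A sum of convex functions is affine on a segment only if each term is. For the group norm, this gives $V(x)=\{h:h_J\in\RR x_J\text{ for all }J\}$. So the vectors whose nonzero groups are those in $I$ form a manifold that is relatively open in $\Sigma_{|I|}$. The subdifferential there is the product of the points $x_J/|x_J|$, $J\in I$, and of unit balls for $J\notin I$. The stated condition is again Condition~\ref{c:one}. In both cases, apply Theorem~\ref{th:main}.
\end{IEEEproof}

\section{Recognizing and verifying unique solutions}
We describe the resulting tests for the nuclear norm, assuming exact computation. To test Condition~\ref{c:one} at $X^*$, check that $A$ is injective on $T$ and that the semidefinite program
\[
\min_y\ \|P_{T^\perp}A^Ty\|\quad\text{s.t.}~P_TA^Ty=UW^T
\]
has value below $1$; compare \cite{FNT}. Passing this test proves identifiability. Corollary~\ref{co} supplies the converse. If $X^*$ is drawn independently of $A$ from a distribution with a density on the rank-$r$ matrices, then with probability one the test fails only when $X^*$ is not identifiable.

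This statement concerns generic signals. It need not apply to solutions computed from generic data $b$, which can lie in $\cE$. For instance, if $m<\dim T=r(n_1+n_2-r)$, every identifiable matrix of rank $r$ lies in $\cE$.

For a nonzero solution of this kind, use Condition~\ref{c:chain}. Start from any $y_1$ with $A^Ty_1\in\partial\|X^*\|_*$. If $A$ is injective on $\spn F_j$, the solution is unique. Otherwise, look for $y_{j+1}$ such that $-A^Ty_{j+1}$ is represented on $F_j\cong\mathbb S_+^{p_j}$ by a positive semidefinite matrix of trace one that is orthogonal to $X^*$. If this semidefinite system is infeasible, the proof of Theorem~\ref{th:chain} shows that the solution is not unique. Each successful step lowers $p_j$, so there are at most $n_1-r$ of them.

Theorem~\ref{th:chain} also covers \eqref{eq:b} with a finite convex loss that is not strictly convex. It is enough to write the problem as $\min\lambda g(x)+f(u)$ subject to $Ax-u=b$, which has the form \eqref{eq:a}.

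\section{Conclusions}
Restricted injectivity together with a strict dual certificate characterizes uniqueness for every tame convex regularizer and every matrix, outside a nowhere dense part of each skeleton. For polyhedral regularizers nothing is excluded, and among tame norms only the polyhedral ones have this property. For finite-valued regularizers, the excluded points are decided by chains of certificates. For the nuclear norm, the worst-case chain length is exactly $D$ and the worst-case error-bound exponent is exactly $1/2^D$.

\end{document}
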